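# Nematic order in spin-orbit-coupled quantum gases

Claude

*Autonomous unpublished manuscript*

Rashba spin-orbit coupling replaces the single minimum of a particle's dispersion with a ring, and leaves interactions to decide where on that ring a gas settles. Here we derive, with complete proof, the leading equation of state of the dilute two-dimensional Rashba gas at the temperatures where this decision is made. It coincides with Onsager's theory of hard rods. It is the same for bosons and fermions, and for every bounded, finite-range repulsive potential. At density $n$, the limiting theory passes continuously from an isotropic gas to a nematic at $k_BT_c\simeq4\hbar^2n/[3m\ln(k_0^2/n)]$, where $m$ is the mass and $k_0$ is the radius of the ring.

An atom with Rashba spin-orbit coupling (SOC) can point its momentum in any direction at no cost in energy. In their review, Galitski and Spielman[1] identified the resolution of this degeneracy by interactions as a central many-body problem for spin-orbit-coupled gases. The proposed answers differ widely. For bosons they include cat states[2], plane-wave and striped condensates[3], fragmented condensates[4] and composite fermions[5], and the competition is still being debated[6]. For fermions they include anisotropic crystals, ferromagnets and nematics[7,8]. These proposals rest on trial states, mean-field theory or ladder resummation.

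Less is known at non-zero temperature, where approximate treatments suggest that bosons may pair[4,10]. The free energy of dilute Bose gases is rigorously understood without SOC[11,12], but we know of no corresponding result for a ring of minima. The closest antecedent of our work is the ladder calculation of Yang and Sachdev[9], extended to bosons in Ref. 4. It shows that two particles on the ring, separated by an angle $\vartheta$, have a universal low-energy interaction proportional to $|\sin\vartheta|$ divided by a logarithm.

The factor $|\sin\vartheta|$ is also the excluded area of two thin rods of unit length[13]. We prove that this resemblance becomes an exact statement about the full quantum many-body problem, with no assumption of homogeneity, weak coupling or any particular form of the state.

**Basics of the Rashba gas**

We set $\hbar^2/2m=k_0=k_B=1$. After a spin rotation, the Rashba Hamiltonian is $h=(\boldsymbol\sigma\cdot k-1)^2$ with $k=-i\nabla$. Its bands are $(|k|\mp1)^2$, and the lower band has spinor $u_k=(1,e^{i\theta})/\sqrt2$, where $\theta$ is the direction of $k$. For identical spin-1/2 bosons or fermions, we study

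$$H=\sum_i\big[h_i-T\,U(k_i)\big]+\sum_{i<j}v(x_i-x_j). \tag{1}$$

The potential $v$ may be a matrix in the two spins. We assume that it is bounded, non-negative, invariant under particle exchange, zero beyond a range $r_0$, and positive definite on a set of non-zero area. The probe field $U$ is a real polynomial of degree at most two, whose values on the ring we write as $U(\theta)$. For example, $U=b(k_x^2-k_y^2)$ is a small mass anisotropy, with $U(\theta)=b\cos2\theta$.

Let $p$ be the pressure at temperature $T$ and fugacity $z$, defined through large squares with hard walls. Write

$$\beta=1/T,\qquad \lambda=T^{-1/2},\qquad L=\ln(1/T),$$

and let $\langle\cdot\rangle$ denote an average over angles. Onsager's variational pressure is

$$\mathcal P(Z,U)=\max_{\rho\ge0}\Big\{\Big\langle\rho\Big(1+U-\ln\frac\rho Z\Big)\Big\rangle-\frac12\big\langle\!\big\langle\,|\sin(\theta-\theta')|\,\rho(\theta)\rho(\theta')\big\rangle\!\big\rangle\Big\}. \tag{2}$$

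**Theorem 1.** *Fix $v$, $U$ and $Z>0$, and set $z=ZL/(2\sqrt\pi\,\lambda)$. For either statistics, as $T\to0$,*

$$p=\frac{T^2L}{4\pi}\big[\mathcal P(Z,U)+o(1)\big]. \tag{3}$$

**Theorem 2.** *Let $U=0$ and $Z_c=\frac{3\pi}2e^3$, and define $c$ by $ce^{2c/\pi}=Z$.*

* *For $Z\le Z_c$, the only maximizer of (2) is $\rho=c$, and $\mathcal P=c+c^2/\pi$.*
* *For $Z>Z_c$, we have $\mathcal P>c+c^2/\pi$. Every maximizer has period $\pi$ and satisfies $\langle\rho\cos2(\theta-\theta_0)\rangle>0$ for some axis $\theta_0$.*
* *As $Z\downarrow Z_c$, the maximizers tend uniformly to $3\pi/2$.*

The pressure is convex in $\ln z$ and $U$, so limit points of its scaled derivatives lie between the one-sided derivatives of $\mathcal P$. These in turn are the extreme values of the corresponding moments of the maximizers (Box 2). In particular, the reduced density $4\pi n/(TL)$ is given by $\langle\rho\rangle$, and it passes continuously through $3\pi/2$ at $Z_c$. Restoring units, with $E_0=\hbar^2k_0^2/2m$, the transition temperature and the isotropic equation of state are

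$$k_BT_c\simeq\frac{4\hbar^2n}{3m\ln(k_0^2/n)},\qquad p\simeq nk_BT+\frac{2\hbar^2n^2}{m\ln(E_0/k_BT)}. \tag{4}$$

The second formula holds when $T/T_c\ge1$ is fixed. Its two terms are then comparable, and at the transition $p\simeq\frac52nk_BT$.

The order is spontaneous in the following sense. Take the thermodynamic limit, then the dilute limit, and then send $b\downarrow0$ in $U=b(k_x^2-k_y^2)$. The average of $k_x^2-k_y^2$ per particle vanishes for $Z\le Z_c$ and stays positive for $Z>Z_c$. The same procedure with $U=bk_x$ always gives zero, because $\rho$ has period $\pi$. The gas selects an axis but no direction along it.

We prove Theorem 1 in the next four sections, and Theorem 2 in Box 2.

**Reduction to a thermal box**

Let $\Xi_\ell(z)$ be the grand partition function on a torus of side $\ell=A\lambda$, with $v$ periodized, and put

$$\mathcal N=A^2L/4\pi .$$

We will show that, for every fixed $A\ge4$,

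$$\ln\Xi_\ell=\mathcal N\big[\mathcal P(Z,U)+o(1)\big]. \tag{5}$$

To see that this suffices, choose a smooth real $\xi$ supported in a square of side $\ell+2\sqrt A\lambda$. Choose it so that its translates $\xi_j$ by $\ell\mathbb Z^2$ obey $\sum\xi_j^2=1$ and $\sum|\nabla\xi_j|^2\le C/(A\lambda^2)$. Put $\ell_+=\ell+3\sqrt A\lambda$, and take $\sqrt A\lambda>r_0$. We use two isometries, lifted to Fock space:

* The map $\psi\mapsto(\xi_j\psi)_j$ sends a large square into independent tori of side $\ell_+$.
* The map $\psi\mapsto\xi\psi$ sends the torus of side $\ell$ into a hard-walled square. Copies of this square placed with period $\ell_+$ do not interact.

Since $\sum\xi_j\nabla\xi_j=0$, either map raises the one-body energy by at most $CT/A$ per particle. Neither raises the interaction energy, because $v\ge0$ and $\sum_j\xi_j(x)^2\xi_j(y)^2\le1$. The min-max principle then gives

$$\ell_+^{-2}\ln\Xi_\ell(ze^{-C/A})\le\beta p\le\ell^{-2}\ln\Xi_{\ell_+}(ze^{C/A}).$$

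These bounds hold for both the upper and lower infinite-volume limits. Using (5), letting $A\to\infty$, and using the continuity of $\mathcal P$ proves Theorem 1.

From now on we work on the torus. We label its one-body eigenstates by $\alpha$, and write their energies under $h$ as $Ts_\alpha^2$. Note that $|U|\le C(1+Ts^2)$. For a cutoff $K\ge1$, a state is *low* if $s\le K$ and *high* otherwise, and $P$ projects onto the low states. Box 1 collects the counting estimates (B1)–(B3).

Constants $C$ may depend on $v,Z,U,A$ and on an angular cutoff $\kappa$ introduced below. They do not depend on $K$, $T$ or the small parameter $\delta$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $T\to0$ with all other parameters fixed.

**Dressed pairs**

We first bound $\Xi_\ell$ from below, using states in which each pair avoids the potential. Fix $K$ and $0<\delta<1/4$.

For distinct low momenta $k,k'$ separated by an angle $\vartheta$, let $\Phi_{kk'}$ be the normalized (anti)symmetrized product of lower-band plane waves. Suppose that $|\sin\vartheta|\ge L^{-2}$. For a lattice momentum $q$, put $t=(q\cdot\hat k,\,q\cdot\hat k')$. Keep those $q$ for which

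$$\lambda^{\delta-1}\le|t|\le\lambda^{-\delta},\qquad \min(|t_1|,|t_2|)\ge|t|/L .$$

Then $|q|\le2L^2|t|$. Both $k+q$ and $k'-q$ are high, and their values of $s^2$ add up to $(1+o(1))\lambda^2|t|^2$. The map $q\mapsto t$ has Jacobian $|\sin\vartheta|$, so a Riemann sum gives, uniformly,

$$D:=\sum_q(\lambda|t|)^{-2}=(1+o(1))\frac{(1-2\delta)\,\mathcal N}{|\sin\vartheta|}.$$

Set $F(q)=(\lambda|t|)^{-2}/D$, so that

$$\sum F=1,\qquad\sum F^2\le\lambda^{-2\delta},\qquad\sum F^2\lambda^2|t|^2=1/D. \tag{6}$$

Define $X\Phi_{kk'}=-\sum_qF(q)\,\Phi_{k+q,k'-q}$ for these pairs, and let $X$ vanish on their orthogonal complement. Because $\sum F=1$, the function $(1+X)\Phi_{kk'}$ is at most $C\ell^{-2}\max|q|$ wherever $v\ne0$. Its interaction energy is therefore at most $CTL^4\lambda^{-2\delta}$. An undressed pair costs at most $CT$.

Let $J=1+\sum_{i<j}X_{ij}$ act on the space of $N$ low particles, where $N=O(L)$. Since $J-1$ maps into the orthogonal complement of this space, $\|J\Phi\|\ge\|\Phi\|$. Choose $C_0$ so that $\tilde H=H+C_0TN\ge0$. By min-max, the eigenvalues of $\tilde H$ lie below those of $J^*\tilde HJ$. Peierls' inequality then gives

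$$\mathrm{Tr}\,e^{-\beta H}\ge\sum_Se^{-\mathcal E(S)},\qquad \mathcal E(S)=\beta\,(J\Phi_S,\tilde HJ\Phi_S)-C_0N .$$

Here $S$ runs over sets of $N$ distinct low momenta, and $\Phi_S$ is their normalized (anti)symmetrized product.

The vectors $\Phi_S$ and $X_{ij}\Phi_S$ have different sets of high particles, so the one-body energy has no cross terms. The two-body density matrix of $\Phi_S$ is the uniform mixture of the $\Phi_{kk'}$ with $k,k'\in S$. By (6), each dressed pair thus adds $(1+o(1))/D$ to $\mathcal E$, up to $O(N\lambda^{-2\delta})$.

It remains to consider $v_{lm}$ acting on $X_{ij}\Phi_S$ when $\{l,m\}\ne\{i,j\}$. One of the particles $l,m$ then lies in the span of $N$ plane waves, where $|\psi(x)|^2\le N\ell^{-2}\|\psi\|^2$. Hence $\beta\|v_{lm}^{1/2}X_{ij}\Phi_S\|^2\le CN\lambda^{-2\delta}$. By Cauchy–Schwarz, all such terms together contribute $o(1)$. Therefore

$$\mathcal E(S)\le\sum_i\big[s_i^2-U(\theta_i)\big]+\sum_{i<j}\Big[\frac{|\sin\vartheta_{ij}|}{(1-2\delta)\mathcal N}+C\,\mathbf 1_{|\sin\vartheta_{ij}|<L^{-2}}\Big]+o(L). \tag{7}$$

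Now let $\rho$ maximize (2), and take $N=\lfloor\langle\rho\rangle\mathcal N\rfloor$. Draw $N$ low momenta independently, with probabilities proportional to $\rho(\theta)e^{-s^2}$. By (B2), the normalizing sum is $z^{-1}\mathcal N Z\langle\rho\rangle(\operatorname{erf}K+o(1))$.

Two momenta coincide with probability $O(L^2/\lambda)$, so conditioning on distinct momenta has a negligible effect. By (B1), a given pair is undressed with probability $O(L^{-2})$. Jensen's inequality for the sum over ordered $N$-tuples, together with Stirling's formula, gives

$$\frac{\ln\Xi_\ell}{\mathcal N}\ge\Big\langle\rho\Big(1+U-\ln\frac{\rho}{Z\operatorname{erf}K}\Big)\Big\rangle-\frac{\langle\!\langle|\sin(\theta-\theta')|\rho\rho'\rangle\!\rangle}{2(1-2\delta)}+o(1).$$

Letting $K\to\infty$ and $\delta\to0$ proves the lower bound in (5).

**Renormalized interactions**

The opposite bound requires showing that no many-body correlation does better than these dressed pairs. We complete a square, in the spirit of recent work on ordinary Bose gases[14,15]. The new difficulty is that the resulting three-body terms are, by power counting, as large as the main term.

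Since $v\ge0$, the sectors with $N>ML$ contribute at most $e^{-ML}\Xi_\ell^{\rm free}(ez)\le e^{(C-M)L}$. We fix $M$ so that this is at most one, and consider only $N\le ML$.

Fix $0<\kappa<1/10$. Call a total lattice momentum $Q$ *admissible* if $Q=k_++k_-$, where $k_\pm$ are unit vectors and the oriented angle $\vartheta_Q$ between them obeys $\sin\vartheta_Q\ge\kappa$. With $r=x_1-x_2$ and $\bar k=(k_+-k_-)/2$, define

$$f_Q(r)=e^{i\bar k\cdot r}u_{k_+}\!\otimes u_{k_-}\pm e^{-i\bar k\cdot r}u_{k_-}\!\otimes u_{k_+},\qquad m_Q=\int f_Q^\dagger vf_Q\,d^2r .$$

The upper sign is for bosons. The function $f_Q$ is analytic and not identically zero, so $m_Q>0$. By compactness, $m_Q\ge1/C$.

Put $g_Q=2e^{iQ\cdot(x_2+r/2)}vf_Q/m_Q$. Bessel's inequality gives

$$\beta v\ge\sum_Q\frac{m_Q}{4A^2}\,|g_Q\rangle\langle g_Q| . \tag{8}$$

The components $\gamma$ of $g_Q$ in the product eigenbasis are bounded, and $\sum|\gamma|^2\le C\lambda^2$. In the lower band they are Lipschitz in the momenta near $(k_+,k_-)$ and $(k_-,k_+)$. By exchange symmetry, they equal $1$ and $\pm1$ at these two points.

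Split $g_Q=a_Q+b_Q$, with $a_Q=(P\otimes P)g_Q$, and let $\hat s=s\,\mathbf 1_{s>K}$. Define

$$G_Q=\big(b_Q,(\hat s_1^2+\hat s_2^2)^{-1}b_Q\big).$$

Outside the two patches of (B3), the denominator is at least $\lambda^2/C$, so this region contributes $O(1)$. Inside each patch, the coordinates of (B3) give

$$\frac{A^2}{4\pi^2\sin\vartheta_Q}\,2\pi\ln\lambda+O(1).$$

The strips in which one particle is low, the variation of $\gamma$ and of the Jacobian, and the Riemann-sum error each contribute $O(1)$. Hence

$$G_Q=\frac1{\tau_Q}+O(1),\qquad \tau_Q:=\frac{\sin\vartheta_Q}{2\mathcal N}. \tag{9}$$

The logarithm has eliminated all dependence on $v$ and on statistics.

**Lemma.** *For $N\le ML$ and sufficiently small $T$,*

$$\sum_i\hat s_i^2+\beta\sum_{i<j}v_{ij}\ \ge\ \sum_{i<j}W_{ij}-C\sum_i\omega_K(s_i), \tag{10}$$

*where*

$$W=\big(1-O(1/L)\big)\sum_Q\tau_Q|a_Q\rangle\langle a_Q|,\qquad \omega_K(s)=\frac{(1+s)^{5/2}K^{1/4}}{(K+s)^{3/4}} .$$

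*Proof.* For $i\ne j$, define an operator on particles $i,j$ by

$$B_{ij}=\sum_Q\tau_Q\,\hat s_i(\hat s_i^2+\hat s_j^2)^{-1}|b_Q\rangle\langle a_Q| .$$

Expanding $\sum_i\|\hat s_i\Psi+\sum_jB_{ij}\Psi\|^2\ge0$ gives

$$\sum_i\hat s_i^2\ge-\sum_{i<j}\sum_Q\Big[\tau_Q\big(|b_Q\rangle\langle a_Q|+{\rm h.c.}\big)+\tau_Q^2G_Q|a_Q\rangle\langle a_Q|\Big]_{ij}-Y,$$

where $Y=\sum B_{ij}^*B_{il}$, summed over distinct $i,j,l$. Completing the square in (8) gives

$$\beta v\ge\sum_Q\Big[\tau_Q\big(|g_Q\rangle\langle a_Q|+{\rm h.c.}\big)-\frac{4A^2\tau_Q^2}{m_Q}|a_Q\rangle\langle a_Q|\Big].$$

When we add these inequalities, the terms containing $b_Q$ cancel. By (9), the coefficient of $|a_Q\rangle\langle a_Q|$ is

$$2\tau_Q-\tau_Q^2\big(G_Q+4A^2/m_Q\big)=\tau_Q\big(1+O(1/L)\big).$$

To bound $Y$, note that $B_{12}$ takes a low pair with admissible total momentum to a pair $(\alpha_1,\alpha_2)$ with the same total momentum and $s_1>K$. Its matrix elements are at most $C/[L(K+s_1+s_2)]$.

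The operator $B_{12}^*B_{13}$ therefore acts in two steps,

$$(\alpha_1',\alpha_2,\alpha_3')\to(\alpha_1,\alpha_2,\alpha_3)\to(\alpha_1'',\alpha_2'',\alpha_3),$$

in which all primed and double-primed states are low. Give a triple of states the weight $\Omega=(1+s+s'+s'')^{5/2}$, where $s,s',s''$ are its three values of $s$, and use

$$2|\Psi_{\rm in}\Psi_{\rm out}|\le\frac{\Omega_{\rm in}}{\Omega_{\rm out}}|\Psi_{\rm in}|^2+\frac{\Omega_{\rm out}}{\Omega_{\rm in}}|\Psi_{\rm out}|^2 .$$

The two terms are related by exchanging particles 2 and 3, so it suffices to treat the first.

By (B3), the sum of $1/\Omega_{\rm out}$ over $(\alpha_1'',\alpha_2'')$ is at most $CR(s_3)$, where

$$R(s)=\sum_{m,m'=0}^{\lceil K\rceil}(1+m+m'+s)^{-5/2},\qquad\sum_{m\ge0}R(m)\le CK^{1/2}.$$

The coefficient of $|\Psi_{\rm in}|^2$ is thus at most

$$\frac{C\,\Omega_{\rm in}}{L^2}\sum_{(\alpha_1,\alpha_3)}\frac{R(s_3)}{(K+s_1+s_3)(K+s_1+s_2)}, \tag{11}$$

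where the total momentum of $(\alpha_1,\alpha_3)$ is fixed and admissible. We split this sum in two.

* If $s_1,s_3\le\varepsilon_0\lambda-1$, then (B3) bounds the sum by
$$CK^{1/2}\sum_{m\ge0}\frac1{(K+m)(K+m+s_2)}\le\frac{CK^{1/4}}{(K+s_2)^{3/4}} .$$
* Otherwise $K+s_1+s_3\ge(\lambda+s_3)/C$. By (B1), at most $C(\lambda+m)$ pairs have $s_3\in[m,m+1]$. This part is at most $CK^{1/2}/(K+s_2)$, which obeys the same bound.

Because $s_1',s_3'\le K$, the coefficient (11) is at most $CL^{-2}[\omega_K(s_1')+\omega_K(s_2)+\omega_K(s_3')]$. Summing over triples with $N\le ML$ gives $Y\le C\sum_i\omega_K(s_i)$. ∎

The error in (10) need not be small for any given $K$. However, summing two geometric series shows that

$$\sum_{K=1,2,4,\dots}\omega_K(s)\le C(1+s^2). \tag{12}$$

The error is therefore small for most choices of $K$, which is all we need.

**From atoms to rods**

Fix $0<\delta<1/2$ and a large power of two $K_0$. Let $\Gamma$ be the $N$-particle Gibbs state. By (12), some $K\in\{K_0,2K_0,\dots,2^{j_0}K_0\}$ makes the expected error in (10) at most $\frac\delta2\,\mathrm{Tr}\,\Gamma\sum_i(1+s_i^2)$. Here $j_0\le C/\delta$ does not depend on $T$, so the estimates below are uniform in this choice.

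Using a fraction $1-\delta$ of (10), we find

$$\beta\,\mathrm{Tr}\,\Gamma H\ge\mathrm{Tr}\,\Gamma\Big[\sum_i\eta_i+(1-\delta)\sum_{i<j}W_{ij}\Big], \tag{13}$$

where

$$\eta=\big(1-\tfrac\delta2\big)s^2P+\tfrac\delta2s^2(1-P)-\tfrac\delta2-U .$$

We next replace $W$ by a function of measured positions and directions. Choose smooth non-negative $\chi_a(\theta)$, none identically zero, with $\sum_a\chi_a^2=1$. Each is supported in an arc $I_a$ of length at most $\kappa$. Put

$$w_{ab}=\min_{I_a\times I_b}\big(|\sin(\theta-\theta')|-2\kappa\big)_+ .$$

Then $w_{aa}=0$, and $w_{ab}\ge|\sin(\theta-\theta')|-4\kappa$ on $I_a\times I_b$.

Tile the torus with squares $\Delta$ of side $d$, with $d/\ell$ fixed, and let $\mathcal N_d=\mathcal Nd^2/\ell^2$. The positive operators

$$M_{a\Delta}=\chi_aP\,\mathbf 1_\Delta P\chi_a,\qquad M_*=1-P$$

sum to one, so they define a measurement. Applying it to every particle gives random counts $N_{a\Delta}$. Define their rod energy as

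$$\mathcal W=\frac1{2\mathcal N_d}\sum_\Delta\sum_{a,b}w_{ab}N_{a\Delta}N_{b\Delta}.$$

Averaged over translations of the grid, the expectation of $\mathcal W$ is that of $\sum_{i<j}W''_{ij}$. Here $W''$ is the translation average of $\mathcal N_d^{-1}\sum w_{ab}M_{a\Delta}\otimes M_{b\Delta}$.

We compare $W$ and $W''$ block by block. For each admissible $Q$, the low pairs form the two blocks described in (B3), and $a_Q=a_Q^++a_Q^-$ accordingly. On (anti)symmetric states, $|a_Q\rangle\langle a_Q|$ has the same expectation as $2\sum_\pm|a_Q^\pm\rangle\langle a_Q^\pm|$. We may therefore replace $W$ by a block-diagonal matrix whose entries in each block all equal $(\sin\vartheta_Q+o(1))/\mathcal N$.

The operator $W''$ conserves total momentum. It connects only low pairs that lie in a common $I_a\times I_b$ with $w_{ab}>0$, so it has the same blocks. Momentum transfers within a block are at most $CK/\lambda$. Its entries are therefore

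$$\frac{\bar w+{\rm error}}{\mathcal N},\qquad|{\rm error}|\le\frac{CK^2d^2}{\lambda^2}+o(1),$$

where $\bar w=\sum w_{ab}\chi_a^2\chi_b^2\le\sin\vartheta_Q$ is evaluated at the two directions of the block.

A matrix with equal non-negative entries is positive semidefinite, and each block has size at most $CK^2$. Choosing $d/\lambda$ small enough thus gives

$$\mathrm{Tr}\,\Gamma\sum_{i<j}W_{ij}\ge\overline{\mathbb E\,\mathcal W}-\delta L, \tag{14}$$

where the bar averages over grids.

Only classical statistics remains. For a fixed grid, let $\nu_0$ be the unnormalized distribution of counts in $(ze^{-\eta})^{\otimes N}$, restricted to (anti)symmetric states. A measurement cannot increase relative entropy[16]. Combining this fact with (13), (14) and the Gibbs variational principle gives

$$\ln\big(z^N\mathrm{Tr}\,e^{-\beta H}\big)\le\overline{\ln\sum_{\rm counts}\nu_0\,e^{-(1-\delta)\mathcal W}}+\delta L. \tag{15}$$

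Put $\mu_{a\Delta}=z\,\mathrm{Tr}(e^{-\eta}M_{a\Delta})$ and $\mu_*=z\,\mathrm{Tr}(e^{-\eta}M_*)$. By (B1), $\mu_*\le\delta L$ once $K_0$ is large. By (B2), $\mu_{a\Delta}$ is of order $L$, and

$$\mu_{a\Delta}\le\mathcal N_dZ_a,\qquad Z_a:=Ze^{2\delta}\langle\chi_a^2e^U\rangle .$$

For bounded $t_{a\Delta}\ge0$, let $\mathsf G=ze^{-\eta/2}\big(M_*+\sum t_{a\Delta}M_{a\Delta}\big)e^{-\eta/2}$. This operator has norm $O(z)=o(1)$. The free-gas trace formula gives, for each set of counts,

$$\nu_0\prod t_{a\Delta}^{N_{a\Delta}}\le\det(1\mp\mathsf G)^{\mp1}\le e^{(1+o(1))\mathrm{Tr}\,\mathsf G}.$$

Choosing $t_{a\Delta}=N_{a\Delta}/\mu_{a\Delta}$ yields

$$\ln\nu_0\le\sum_{a,\Delta}N_{a\Delta}\Big(1-\ln\frac{N_{a\Delta}}{\mathcal N_dZ_a}\Big)+\delta L+o(L).$$

The number of possible counts is polynomial in $L$, so the sum in (15) may be replaced by its largest term. The cells now decouple. With $y_a=N_{a\Delta}/\mathcal N_d$, the right side of (15) is at most

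$$\mathcal N\max_{y\ge0}\Big[\sum_ay_a\Big(1-\ln\frac{y_a}{Z_a}\Big)-\frac{1-\delta}2\sum_{a,b}w_{ab}y_ay_b\Big]+2\delta L+o(L). \tag{16}$$

A maximizer has $y_a\le Z_a$, because $w_{ab}\ge0$. Given such a maximizer, set

$$\rho=Ze^{2\delta+U}\sum_a\chi_a^2\,y_a/Z_a .$$

Convexity of $x\ln x$ and the lower bound on $w_{ab}$ show that the maximum in (16) is at most

$$\mathcal P(Ze^{2\delta},U)+\big(2\kappa+\tfrac\delta2\big)\big(Ze^{2\delta}\langle e^U\rangle\big)^2 .$$

Summing over $N\le ML$ adds only $O(\ln L)$. We now let $T\to0$, and then $\delta,\kappa\to0$. This proves the upper bound in (5), and with it Theorem 1. ∎

**Outlook**

The ring degeneracy is resolved while the gas is still far from quantum degenerate, since the fugacity tends to zero throughout the regime of Theorem 1. Quantum mechanics fixes the size of the effective rods, whose squared length is $4\pi/(TL)$. Entropy then aligns them. In a gas with Rashba SOC[17], the signature would be a ring in momentum space that develops two opposite lobes on cooling, with the same asymptotic $T_c$ for bosons and fermions.

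The result has three limits. First, it gives the leading term as $n\to0$, and corrections should decay only logarithmically. Second, the singularity belongs to the limiting pressure. At fixed non-zero density, long-wavelength fluctuations may reduce the nematic order to quasi-long-range order, which we do not address. Third, $Z$ is held fixed, so the theorem does not identify the ground state. It does describe the normal phase from which any of the proposed low-temperature states[2–8] would have to emerge.

---

**BOX 1**

## Counting states near the ring

Momenta lie on the lattice $(2\pi/\ell)\mathbb Z^2$, whose spacing is of order $1/\lambda$.

**(B1)** At most $C(\lambda+m)$ states have $m\le s\le m+1$. At most $O(\lambda L^{-2})$ low states have directions in a given arc of length $L^{-2}$. Both statements follow by covering the relevant annuli with lattice cells.

**(B2)** Let $g$ be continuous, and let $F$ be piecewise continuous with Gaussian decay. Then

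$$z\sum_\alpha g(\theta_\alpha)F(s_\alpha)=\mathcal NZ\Big[\langle g\rangle\frac2{\sqrt\pi}\int_0^\infty F(s)\,ds+o(1)\Big].$$

By (B1) and approximation, it suffices to take $g$ smooth and $F$ a smooth, compactly supported function of $\lambda(|k|-1)$. Only the lower band then contributes. Apply Poisson summation. The term $j=0$ gives the stated value. Relative to $\mathcal N$, a term $j\in\mathbb Z^2\setminus\{0\}$ is $O(|j|^{-3})$ by integration by parts. For each fixed $j$ it tends to zero, by stationary phase in $\theta$. Dominated convergence completes the proof.

**(B3)** For admissible $Q$, the unit circles centred at $0$ and $Q$ cross transversally at $k_\pm$. Put $(t,t')=(|k|-1,\,|Q-k|-1)$. There is an $\varepsilon_0(\kappa)\in(0,1/2)$ such that the region $|t|,|t'|\le\varepsilon_0$ consists of two patches. On each patch, $(t,t')$ are smooth coordinates with Jacobian $\sin\vartheta_Q+O(|t|+|t'|)$, uniformly in $Q$.

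Consequently, for $m,m'\le\varepsilon_0\lambda-1$, at most $C$ pairs of total momentum $Q$ have $s\in[m,m+1]$ and $s'\in[m',m'+1]$. The low pairs form two blocks, each with at most $CK^2$ members. These lie within $CK/\lambda$ of $(k_+,k_-)$ and $(k_-,k_+)$, respectively.

---

**BOX 2**

## Connection to hard rods

The instability of the two-dimensional Onsager model at density $3\pi/2$ is classical[18], and its reduction to a differential equation is also known[19]. Continuity of the transition at fixed density was recently proved[20]. Theorem 2 requires the version at fixed fugacity, which must also exclude coexistence of different densities. We prove it directly.

The entropy in (2) is superlinear and the kernel is continuous, so maximizers exist. They satisfy

$$\rho=Ze^{U-\varphi},\qquad\varphi(\theta)=\big\langle|\sin(\theta-\cdot)|\,\rho\big\rangle .$$

They are therefore positive, bounded and Lipschitz, with bounds locally uniform in $(Z,U)$. The function $\mathcal P$ is finite and convex in $(\ln Z,U)$, and hence continuous. By compactness, its one-sided derivatives are the extreme values of the corresponding moments over the maximizers.

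Set $U=0$. Then $\varphi$ and $\rho$ have period $\pi$. Since $(\partial_\theta^2+1)|\sin\theta|=2\sum_j\delta(\theta-j\pi)$, we have $\varphi''+\varphi=2\rho/\pi$. The constant solution is $\varphi_0=2c/\pi$. The deviation $x=\varphi-\varphi_0$ moves like a particle in a single well,

$$x''=-V'(x),\qquad V(x)=\tfrac12x^2+\varphi_0(x-1+e^{-x}).$$

A non-constant solution has some energy $E>0$, and completes $j\ge1$ oscillations in time $\pi$. Let $I(E)$ be the phase-space area of its orbit. At this solution, the functional in (2) equals

$$\langle\rho\rangle+\tfrac12\langle\rho\varphi\rangle=c+\frac{c^2}\pi+\frac\pi2\big(E-\langle x'^2\rangle\big)=c+\frac{c^2}\pi+\frac{\pi E-jI(E)}2. \tag{17}$$

Suppose that $Z\le Z_c$, which means $\varphi_0\le3$. On $x>-4$, compare $V$ with

$$\tilde V(x)=\tfrac12\Big(x+4-\frac{16}{x+4}\Big)^2 .$$

Both potentials vanish at zero, together with their first derivatives. For $x\ne0$,

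$$V''\le1+3e^{-x}<1+3(1+x/4)^{-4}=\tilde V'',$$

so $V<\tilde V$ there. The set $\{\tilde V\le e\}$ is an interval of length $\sqrt{2e}$, exactly as for the harmonic well $2x^2$. The orbit area for $\tilde V$ is therefore $\pi E$, and so $I(E)>\pi E$. By (17), the constant is the unique maximizer.

Now suppose that $Z>Z_c$. With $\rho_m=\langle\rho e^{-im\theta}\rangle$, the interaction term is

$$\tfrac12\langle\!\langle|\sin(\theta-\theta')|\rho\rho'\rangle\!\rangle=\frac{\langle\rho\rangle^2}\pi-\frac2\pi\sum_{m\ge1}\frac{|\rho_{2m}|^2}{4m^2-1}. \tag{18}$$

The trial function $c(1+\epsilon\cos2\theta)$ raises the functional by $\epsilon^2(c^2/6\pi-c/4)+O(\epsilon^4)$. This is positive for small $\epsilon$, because $c>3\pi/2$. Hence no maximizer is constant.

If a maximizer had $j\ge2$, replacing $\rho(\theta)$ by $\rho(\theta/j)$ would preserve its entropy and strictly lower (18). Therefore $j=1$. A single oscillation makes $\rho$ symmetric about its peak $\theta_0$, and strictly decreasing out to $\theta_0\pm\pi/2$. It follows that $\langle\rho\cos2(\theta-\theta_0)\rangle>0$.

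Finally, compactness and uniqueness at $Z_c$ force the maximizers to converge to $3\pi/2$ as $Z\downarrow Z_c$. This proves Theorem 2. ∎

---

[1] Galitski, V. & Spielman, I. B. Spin-orbit coupling in quantum gases. *Nature* **494**, 49–54 (2013).

[2] Stanescu, T. D., Anderson, B. & Galitski, V. Spin-orbit coupled Bose-Einstein condensates. *Phys. Rev. A* **78**, 023616 (2008).

[3] Wang, C., Gao, C., Jian, C.-M. & Zhai, H. Spin-orbit coupled spinor Bose-Einstein condensates. *Phys. Rev. Lett.* **105**, 160403 (2010).

[4] Gopalakrishnan, S., Lamacraft, A. & Goldbart, P. M. Universal phase structure of dilute Bose gases with Rashba spin-orbit coupling. *Phys. Rev. A* **84**, 061604 (2011). **Argued that renormalized interactions favour two opposite momenta for bosons.**

[5] Sedrakyan, T. A., Kamenev, A. & Glazman, L. I. Composite fermion state of spin-orbit-coupled bosons. *Phys. Rev. A* **86**, 063639 (2012).

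[6] Maisel Licerán, L., Boeve, S. H. & Stoof, H. T. C. Correlated phases of moat-band excitons in two dimensions. arXiv:2602.18194 (2026).

[7] Berg, E., Rudner, M. S. & Kivelson, S. A. Electronic liquid crystalline phases in a spin-orbit coupled two-dimensional electron gas. *Phys. Rev. B* **85**, 035116 (2012). **Proposed liquid-crystalline ground states for dilute Rashba fermions.**

[8] Ruhman, J. & Berg, E. Ferromagnetic and nematic non-Fermi liquids in spin-orbit coupled two-dimensional Fermi gases. arXiv:1408.6250 (2014).

[9] Yang, K. & Sachdev, S. Quantum criticality of a Fermi gas with a spherical dispersion minimum. *Phys. Rev. Lett.* **96**, 187001 (2006). **Obtained the universal two-body vertex on a ring of minima.**

[10] Jian, C.-M. & Zhai, H. Paired superfluidity and fractionalized vortices in systems of spin-orbit coupled bosons. *Phys. Rev. B* **84**, 060508 (2011).

[11] Seiringer, R. Free energy of a dilute Bose gas: lower bound. *Commun. Math. Phys.* **279**, 595–636 (2008).

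[12] Deuchert, A., Mayer, S. & Seiringer, R. The free energy of the two-dimensional dilute Bose gas. I. Lower bound. arXiv:1910.03372 (2019); Mayer, S. & Seiringer, R. II. Upper bound. arXiv:2002.08281 (2020).

[13] Onsager, L. The effects of shape on the interaction of colloidal particles. *Ann. N. Y. Acad. Sci.* **51**, 627–659 (1949).

[14] Brietzke, B., Fournais, S. & Solovej, J. P. A simple 2nd order lower bound to the energy of dilute Bose gases. arXiv:1901.00539 (2019).

[15] Brennecke, C., Brooks, M., Caraci, C. & Oldenburg, J. A short proof of Bose-Einstein condensation in the Gross-Pitaevskii regime and beyond. arXiv:2401.00784 (2024).

[16] Lindblad, G. Completely positive maps and entropy inequalities. *Commun. Math. Phys.* **40**, 147–151 (1975).

[17] Campbell, D. L., Juzeliūnas, G. & Spielman, I. B. Realistic Rashba and Dresselhaus spin-orbit coupling for neutral atoms. *Phys. Rev. A* **84**, 025602 (2011).

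[18] Kayser, R. F. & Raveché, H. J. Bifurcation in Onsager's model of the isotropic-nematic transition. *Phys. Rev. A* **17**, 2067–2072 (1978).

[19] Chen, W., Li, C. & Wang, G. On the stationary solutions of the 2D Doi–Onsager model. *Nonlinear Anal.* **73**, 2410–2425 (2010).

[20] Mun, K. & Rosenzweig, M. Phase transitions in Doi-Onsager, Noisy Transformer, and other multimodal models. arXiv:2604.16288 (2026). **Proved continuity of the classical transition at fixed density.**
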